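\documentclass[aps,nofootinbib,prd,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Reheating with the Tree Level Higgs Potential in general $f(Q)$ Gravity:\\ bounds for every decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article studies the reheating temperature of an inflaton with the tree level Higgs potential, mass $m$ and constant decay rate $\Gamma$, for a general function $f(Q)$. We treat the damped field equation without the slow-roll, time-averaging or sudden-decay approximations. The temperature is fixed by the Hubble rate $H_{re}$ at inflaton-radiation equality. We prove that $H_{re}$ lies between two constant multiples of $\min(H_i,\Gamma,m^2/\Gamma)$, where $H_i$ is the initial Hubble rate. The reheating temperature therefore does not keep growing with $\Gamma$, and it tends to zero as $\Gamma\to\infty$. For a field released below its vacuum value, $H_{re}<\min(2m/3,m^2/\Gamma)$ for every $f$ with a monotonic Friedmann equation, and the bound $m^2/\Gamma$ is optimal. For small and large $\Gamma$ we obtain the exact leading behavior, uniformly in $f$, with closed-form bounds on its coefficient. For the linear model these bounds fix the limiting temperature to within one percent.
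\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The tree level Higgs potential is among the simplest inflaton potentials that describe symmetry breaking, and it has been used to build inflation into grand unified theories \cite{RSW,RS}. It is usually studied through three separate approximations, according to whether the field lies far above its vacuum value (\textit{AV branch}), close to it (\textit{Near branch}), or far below it (\textit{BV branch}). Reheating takes the field from any of these branches to the minimum, so a complete treatment has to keep the whole potential.

General relativity (GR) can be reformulated with a flat, torsion-free connection, in terms of the non-metricity scalar $Q$. Replacing $Q$ in the action by a function of it gives $f(Q)$ gravity \cite{BHK,BHKP}. The linear model $f=\alpha Q$ is GR with a rescaled Newton constant. A nonlinear $f$ changes the relation between energy density and expansion rate, and this freedom has recently been used to fit inflation to the ACT data \cite{NO,NOO}.

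In the elementary theory of reheating, the inflaton loses energy to radiation through a friction term $\Gamma\dot\phi$ \cite{ASTW}. El Bourakadi \cite{EB} considered the tree level potential with $f=\alpha Q$, $\alpha<0$. Assuming a sudden decay at $H=\Gamma$, that work obtained
\begin{equation}
T_{sd}=\left(-\frac{90\,\alpha\,\Gamma^2}{\pi^2g_*\kappa}\right)^{1/4},\qquad \kappa=M_p^{-2},
\label{Tsd}
\end{equation}
applied it to rates as large as $10^{21}$ GeV, and concluded that a larger decay rate gives a hotter universe.

More refined results are known in particular regimes. In GR with $\Gamma\ll m$, one averages over the oscillations \cite{Turner} and solves the resulting fluid equations \cite{ST,GKMO}. In GR with $\Gamma\gg m$, Berera \cite{Berera} showed that the energy of a slowly rolling field in a quadratic potential decays at the rate $2m^2/\Gamma$, and found the scale factor in closed form. Alho, Bessa and Mena \cite{ABM} rigorously classified the past and future asymptotics of the unaveraged GR equations for monomial potentials. In teleparallel theories, reheating has been treated for power-law $f(T)$ in the rapid-oscillation approximation \cite{GS}, and through a constant effective equation of state \cite{Tach,ZZC}. Warm inflation in $f(Q)$ gravity has been studied in slow roll \cite{GRRP}.

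To our knowledge, the reheating temperature of the unaveraged equations has not been bounded for general $f$ and all $\Gamma$. We do this in three steps. Theorem \ref{th1} gives an explicit upper bound on the Hubble rate at reheating that does not depend on $f$. Theorem \ref{th2} gives matching upper and lower bounds for every $\Gamma$. Theorem \ref{th3} gives the exact leading behavior at both ends of the range, and shows that the large-$\Gamma$ bound of Theorem \ref{th1} is optimal.

Section \ref{sec2} sets up the equations and the class of models. Section \ref{sec3} derives the estimates we need on the motion in the tree level potential. Section \ref{sec4} proves the three theorems and evaluates the temperature. Section \ref{sec5} concludes.

\section{Dissipative cosmology in $f(Q)$ gravity}
\label{sec2}

We take the action $S=\frac1{2\kappa}\int f(Q)\sqrt{-g}\,d^4x+S_m$ and an expanding, spatially flat FLRW metric in the coincident gauge. We use the conventions of Ref.~\cite{EB}, in which $Q=6H^2$, $F=f_Q$, and GR is $f=-Q$. The Friedmann equation is
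\begin{equation}
\rho=U(H)\equiv\frac{f-2QF}{2\kappa}.
\label{Fried}
\end{equation}
The second Friedmann equation follows from this one and energy conservation.

Let $H_i$ be the initial Hubble rate. We call a twice continuously differentiable $f$ \textit{admissible} if $U(0^+)=0$ and $U'>0$ on $(0,H_i]$. Its departure from GR is measured by the index
\begin{equation}
n(Q)=\frac{d\ln U}{d\ln Q}=\frac{Q(F+2QF_Q)}{2QF-f}.
\end{equation}
Let $\mathcal C(n_-,n_+)$ be the class of admissible $f$ with $0<n_-\le n\le n_+$ for $H\le H_i$. Without loss of generality we take $n_+\ge1$. In this class
\begin{equation}
(H_1/H_2)^{2n_-}\le U(H_1)/U(H_2)\le(H_1/H_2)^{2n_+}\qquad(H_1\ge H_2).
\label{ratio}
\end{equation}
The linear model has $n=1$, and $f\propto-Q^N$ has $n=N$. Every nonzero polynomial $f=-\sum_{j=1}^N\beta_jQ^j$ with $\beta_j\ge0$ lies in $\mathcal C(1,N)$, whatever its coefficients. More generally, any admissible $f$ that is smooth at $Q=0$ with $F(0)<0$ lies in some $\mathcal C(n_-,n_+)$.

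The matter content is an inflaton with $\rho_\phi=\dot\phi^2/2+V$ and radiation with density $\rho_r$, so that $\rho=\rho_\phi+\rho_r$. For constant $\Gamma>0$,
\begin{equation}
\ddot\phi+D\dot\phi+V'=0,\qquad \dot\rho_r+4H\rho_r=\Gamma\dot\phi^2,\qquad D\equiv3H+\Gamma .
\label{KG}
\end{equation}
These equations define our model. For $\Gamma\ll m$ they are the usual description of perturbative decay. For $\Gamma\gtrsim m$, $\Gamma$ has to be read as a dissipation coefficient, as in warm inflation \cite{Berera}.

Define $k=\dot\phi^2/\rho_\phi\in[0,2]$ and $x=\rho_r/\rho_\phi$. Then
\begin{eqnarray}
\dot\rho_\phi&=&-Dk\rho_\phi,\qquad \dot\rho_r=-4H\rho_r+\Gamma k\rho_\phi,\label{bal}\\
\dot x&=&\Gamma k+(Dk-4H)x.\label{xdot}
\end{eqnarray}
In particular $0\ge\dot\rho\ge-6H\rho$. Solutions therefore exist for all later times, $\rho_\phi$ stays positive, and $\rho_\phi$, $H$ and $D$ never increase.

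Reheating is completed when $\rho_r=\rho_\phi$. Since $x$ oscillates, this may happen more than once. We write $H_{re}$ for the Hubble rate at \textit{any} such equality time, and all our bounds hold for each of them. For thermalized radiation with $g_*$ degrees of freedom, $\rho_r=\pi^2g_*T^4/30$, and hence
\begin{equation}
T_{re}=\left(\frac{15\,U(H_{re})}{\pi^2g_*}\right)^{1/4}.
\label{Tre}
\end{equation}
As $U$ is increasing, every bound on $H_{re}$ is a bound on $T_{re}$.

\section{The tree level potential with damping}
\label{sec3}

\subsection{Initial data and late-time behavior}

The potential is a perfect square,
\begin{equation}
V=V_0\left[1-\frac{\phi^2}{\mu^2}\right]^2=\frac{y^2}{2},\qquad y=\frac{m(\phi^2-\mu^2)}{2\mu},\qquad m^2=\frac{8V_0}{\mu^2}.
\end{equation}
At $t=t_i$ we release the field from rest at $\phi_i>0$, $\phi_i\ne\mu$, with $\rho_r=0$. This covers the AV, Near and BV branches. We fix a number $A\ge\max(1,\phi_i/\mu)$ and put
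\begin{equation}
M=m\max(1,\phi_i/\mu)\le Am .
\end{equation}
The initial density satisfies $\rho_i=U(H_i)=V(\phi_i)\le A^4V_0$.

By Eq.~(\ref{bal}), $\int\dot\phi^2dt<\infty$. Since $\ddot\phi$ is bounded, $\dot\phi\to0$. Then $\ddot\phi=-D\dot\phi-V'$ is uniformly continuous and also tends to zero, so $\phi$ converges to $0$ or $\pm\mu$.

A solution with $\phi\to0$ comes to rest exactly on the hilltop and inflates forever. We exclude such solutions. They cannot occur if $\phi_i\le\sqrt2\mu$, because then $\rho_\phi<V_0$ for $t>t_i$. For all other solutions $\rho_\phi\to0$. Moreover $H\to0$, since a positive lower bound on $H$ would force $\rho_r\to0$ as well, contradicting Eq.~(\ref{Fried}).

\subsection{Constraints on the kinetic energy}

\subsubsection*{Overdamped stage: $D\ge2M$}

\begin{lemma}\label{l1}
At any time when $D\ge2M$, the quantity $z=-\dot\phi/y$ satisfies $0\le z\le1$ and $z/(1+z^2)\le M/D$. Consequently
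\begin{equation}
k\le1,\qquad k(2-k)\le 4M^2/D^2 .
\label{kover}
\end{equation}
\end{lemma}

\begin{proof}
Call this time $t_*$, so that $D\ge D(t_*)$ on $[t_i,t_*]$. With $\omega=m\phi/\mu$ we have $V'=\omega y$, and Eq.~(\ref{KG}) becomes
\begin{equation}
\dot y=-\omega zy,\qquad \dot z=\omega(1+z^2)-Dz,\qquad z(t_i)=0 .
\label{Ric}
\end{equation}
Let $z_*\le1$ be the smaller root of $M(1+z^2)=D(t_*)z$. While $\phi$ lies between $\phi_i$ and $\mu$, we have $0<\omega\le M$. Then $\dot z>0$ at $z=0$, and $\dot z\le M(1+z^2)-D(t_*)z$ for $z\ge0$. By comparison, $0\le z\le z_*$. It follows that $|y|$ decreases, but no faster than $e^{-Mt}$. So $\phi$ does stay between $\phi_i$ and $\mu$ up to $t_*$. Finally, $z/(1+z^2)$ increases on $[0,1]$, and $k=2z^2/(1+z^2)$.
\end{proof}

\subsubsection*{Motion near the minimum: $\rho_\phi\le V_0/4$}

Define
\begin{equation}
\zeta=\sqrt{\rho_\phi/V_0},\qquad \lambda=\min\left(\Gamma,\,m^2/\Gamma\right).
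\end{equation}
The next lemma is a quantitative form of the virial argument of Ref.~\cite{Turner}. Its second part uses the standard modified energy of a damped oscillator.

\begin{lemma}\label{l2}
Suppose $\zeta(t_1)\le1/2$, and let $t_2\ge t_1$. For every positive, non-increasing $C^1$ function $h$,
\begin{equation}
\left|\int_{t_1}^{t_2}h\,(k-1)\,dt\right|\le\frac{2h(t_1)}{m}+\left(\zeta(t_1)+\frac{D(t_1)}{m}\right)\int_{t_1}^{t_2}h\,dt .
\label{virial}
\end{equation}
If in addition $H(t_1)\le\Gamma$, then
\begin{equation}
\rho_\phi(t_2)\le4\rho_\phi(t_1)\,e^{-\lambda(t_2-t_1)/256}.
\label{decay}
\end{equation}
\end{lemma}

\begin{proof}
The field is trapped in one well, and by symmetry we take $\phi>0$. Let $\sigma=\phi-\mu$. Then $|\sigma|/\mu\le|\phi^2/\mu^2-1|\le\zeta$. From $y=m\sigma(1+\sigma/2\mu)$ and $\sigma V'=y^2[1+\sigma/(2\mu+\sigma)]$ we get
\begin{equation}
|\sigma|\le2|y|/m,\qquad|\sigma V'-y^2|\le\zeta y^2 .
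\end{equation}
The virial $J=\sigma\dot\phi$ obeys $\dot J=\dot\phi^2-\sigma V'-DJ$ and $|J|\le2|y\dot\phi|/m\le2\rho_\phi/m$. For $j=J/\rho_\phi$ this gives
\begin{equation}
\frac{dj}{dt}=2(k-1)-\frac{\sigma V'-y^2}{\rho_\phi}+D(k-1)j .
\end{equation}
Hence $|k-1-\frac12dj/dt|\le\zeta+D/m$. An integration by parts, using $|j|\le2/m$, gives $|\int h\,dj|\le4h(t_1)/m$. This proves Eq.~(\ref{virial}).

Now suppose $H\le\Gamma$, so that $\Gamma\le D\le4\Gamma$. Set $\ell=\lambda/64\le m/64$ and $W=\rho_\phi+\ell J$, which lies in $[\rho_\phi/2,2\rho_\phi]$. Using $\sigma V'\ge y^2/2$ and $D|J|\le y^2/4+4D^2\dot\phi^2/m^2$, we find
\begin{equation}
\dot W\le-\left(D-\ell-\frac{4\ell D^2}{m^2}\right)\dot\phi^2-\frac{\ell}{4}y^2 .
\end{equation}
Here $\ell\le D/64$ and $4\ell D/m^2\le1/4$, so the bracket exceeds $\ell/4$. Thus $\dot W\le-\ell\rho_\phi/2\le-\ell W/4$, and Eq.~(\ref{decay}) follows.
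\end{proof}

\section{Reheating from the inflaton decay}
\label{sec4}

\subsection{An upper bound independent of $f$}

\begin{theorem}\label{th1}
For every admissible $f$ and every $\Gamma>0$,
\begin{equation}
H_{re}<\min\left(\frac{2M}{3},\,\frac{M^2}{\Gamma}\right).
\label{ceiling}
\end{equation}
\end{theorem}

\begin{proof}
Since $H$ decreases, it is enough to consider the first equality time. If $D<2M$ there, then $3H<2M$ and $3H\Gamma\le D^2/4<M^2$, which proves the claim.

Suppose instead that $D\ge2M$. At the first equality $x=1$ and $\dot x\ge0$, so Eq.~(\ref{xdot}) gives $k\ge k_0\equiv4H/(3H+2\Gamma)$. By Lemma \ref{l1}, $k_0\le1$ and $k_0(2-k_0)\le4M^2/D^2$. These two inequalities read
\begin{equation}
H\le2\Gamma,\qquad 2H(H+2\Gamma)(3H+\Gamma)^2\le M^2(3H+2\Gamma)^2 .
\label{alg}
\end{equation}
Because $3H+2\Gamma<2(3H+\Gamma)$, the second gives $H(H+2\Gamma)<2M^2$, so $H\Gamma<M^2$. Also, for $r=\Gamma/H\ge1/2$,
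\begin{equation}
8(1+2r)(3+r)^2-9(3+2r)^2=16r^3+68r^2+84r-9>0 .
\end{equation}
Combined with Eq.~(\ref{alg}), this gives $9H^2/4<M^2$.
\end{proof}

\subsection{Matching bounds for every decay rate}

\begin{theorem}\label{th2}
There are constants $c,C>0$, depending only on $n_-$, $n_+$ and $A$, with the following property. For all $f\in\mathcal C(n_-,n_+)$ and all $\Gamma,m,\mu>0$, equality occurs, and
\begin{equation}
c\Lambda<H_{re}\le C\Lambda,\qquad \Lambda=\min\left(H_i,\,\Gamma,\,\frac{m^2}{\Gamma}\right).
\label{law}
\end{equation}
Moreover, $\rho_r>\rho_\phi$ whenever $H\le c\Lambda$.
\end{theorem}

\begin{proof}
\textit{Lower bound.} Suppose $H(t_*)\le c\Lambda$ with $c<1$. By Eq.~(\ref{ratio}), $\rho(t_*)\le c^{2n_-}\rho_i$. Choose $c$ so that $c^{2n_-}A^4\le1/8$ and $c'\equiv2^{1/(2n_-)}c\le1$. There is then an earlier time $t_0$ with
\begin{equation}
\rho(t_0)=2\rho(t_*)\le V_0/4,\qquad H(t_0)\le c'\lambda\le\Gamma .
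\end{equation}
Since $\dot\rho\ge-6H\rho$, we have $t_*-t_0\ge\ln2/(6c'\lambda)$. Equation (\ref{decay}) now gives $\rho_\phi(t_*)/\rho(t_*)\le8\cdot2^{-1/(1536c')}$, which is less than $1/2$ for small $c$. This proves the last statement and the lower bound. Equality occurs because $x(t_i)=0$ and $H\to0$.

\textit{Upper bound.} We have $H_{re}\le H_i$, and Theorem \ref{th1} gives $H_{re}<A^2m^2/\Gamma$. It remains to bound $H_1/\Gamma$, where $H_1$ is the Hubble rate at the first equality time $t_1$. We may assume $H_1\ge4\Gamma$. On $[t_i,t_1]$ we then have $D\le13H/4$ and $\rho/2\le\rho_\phi\le\rho$.

Any interval $[t,t_1]$ is covered by the following four subintervals, some of which may be empty. In (ii) and (iii) we use the fact that $\int Dk\,dt$ equals the decrease of $\ln\rho_\phi$.
\begin{enumerate}
\item[(i)] Where $D\ge2M$, Lemma \ref{l1} gives $Dk\le13H/4$.
\item[(ii)] Where $\rho_\phi>V_0/900$, we have $\int Dk\,dt\le\ln(900A^4)$.
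\item[(iii)] Where $m/30<D<2M$, we have $2m/195<H<2Am/3$. Equation (\ref{ratio}) then gives $\int Dk\,dt\le\ln2+2n_+\ln(65A)$.
\item[(iv)] Where $D\le m/30$ and $\rho_\phi\le V_0/900$, Eq.~(\ref{virial}) with $h=D$ gives $\int Dk\,dt\le\frac1{15}+\frac{52}{15}\int H\,dt$.
\end{enumerate}
The intervals (i) and (iv) are disjoint, and $Dk\ge0$. Therefore
\begin{equation}
\int_t^{t_1}Dk\,dt'\le B+\frac72\int_t^{t_1}H\,dt',\qquad B=\frac1{15}+\ln(1800A^4)+2n_+\ln(65A).
\end{equation}
Solving the linear equation (\ref{xdot}), we obtain
\begin{equation}
1=x(t_1)=\int_{t_i}^{t_1}\Gamma k\,\exp\left[\int_t^{t_1}(Dk-4H)\,dt'\right]dt
\le2\Gamma e^B\int_{t_i}^{t_1}e^{-H_1(t_1-t)/2}dt\le\frac{4e^B\Gamma}{H_1}.
\end{equation}
We can thus take $C=4e^B$, which also exceeds $4$ and $A^2$.
\end{proof}

The constants in this proof are crude. We now find the true coefficients at small and large $\Gamma$.

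\subsection{The limiting fluid equations}

Both limits lead to the system
\begin{equation}
\dot\rho_\phi=-(bH+\gamma)\rho_\phi,\qquad\dot\rho_r=-4H\rho_r+\gamma\rho_\phi,\qquad\rho=U(H),
\label{fluid}
\end{equation}
with
\begin{equation}
(b,\gamma)=(3,\Gamma)\quad\text{if }\Gamma<m,\qquad\qquad(b,\gamma)=(0,2m^2/\Gamma)\quad\text{if }\Gamma>m .
\label{bg}
\end{equation}
In GR these are the systems studied in Refs.~\cite{ST} and \cite{Berera}. We analyze them here for general $f$, and justify their use in the next subsection.

Put $\nu=4-b$, $s=1/(2n)$, and
\begin{equation}
\xi=\ln\frac{\rho}{\rho_\phi},\qquad\Omega=1-e^{-\xi},\qquad P=b+\nu\Omega,\qquad u=\frac\gamma H,\qquad\tau=\ln\frac{\rho_i}{\rho}.
\end{equation}
Equality corresponds to $\xi=\ln2$. Equation (\ref{fluid}) gives $\dot\tau=HP$, $\dot\xi=H(u-\nu\Omega)$ and $du/d\tau=su$. Hence
\begin{equation}
\frac{d\xi}{d\tau}=\frac{u+b}{P}-1 .
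\label{xitau}
\end{equation}

We call the solution with $\rho_r=0$ at $H=H_i$ the \textit{reference solution}. Along it $u>\nu\Omega$. Indeed, this holds initially, and at a first zero of $u-\nu\Omega$ we would have $\dot\Omega=0$ and $\dot u>0$, which is impossible. So $\xi$ increases, and the reference solution is determined by the single equation
\begin{equation}
\frac{du}{d\xi}=\frac{sPu}{u-\nu\Omega},\qquad u(0)=u_i\equiv\frac{\gamma}{H_i},
\label{uxi}
\end{equation}
where $s$ is evaluated at $H=\gamma/u$. We write $u_e=u(\ln2)$, and $\mathcal H_b(\gamma)=\gamma/u_e$ for the corresponding Hubble rate.

\begin{lemma}\label{l3}
For $f\in\mathcal C(n_-,n_+)$, the reference solution reaches equality, $\mathcal H_b(\gamma)$ is strictly increasing in $\gamma$, and
\begin{equation}
\frac\nu2+\frac{(4+b)\ln2}{4n_+}\le u_e\le u_i+\frac\nu2+\frac{4+b}{4n_-}.
\label{ue}
\end{equation}
If $n_-\ge1$, then also $u_e\le u_i+(\nu+b/2)\ln2$.
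\end{lemma}

\begin{proof}
Let $s_-=1/(2n_+)$ and $s_+=1/(2n_-)$. The right side of Eq.~(\ref{uxi}) is non-decreasing in $s$ and non-increasing in $u$. On $[0,\ln2]$ we therefore have two comparison rules:
\begin{eqnarray}
u\ge w&\quad\text{if}\quad&w(0)\le u_i\ \text{ and }\ w'\,(w-\nu\Omega)\le s_-Pw,\label{sub}\\
u\le w&\quad\text{if}\quad&w(0)\ge u_i,\ \ w>\nu\Omega\ \text{ and }\ w'\,(w-\nu\Omega)\ge s_+Pw.\label{super}
\end{eqnarray}
For constant $s\le1/2$, the function $G_s(\xi)=\nu\Omega/\xi+sP$ is decreasing, because
\begin{equation}
G_s'=\nu e^{-\xi}\,\frac{1+\xi+s\xi^2-e^\xi}{\xi^2}<0 .
\end{equation}

First take $w=a_0\xi$ with $a_0=G_{s_-}(\ln2)$. Condition (\ref{sub}) reduces to $a_0\le G_{s_-}(\xi)$, which holds. This gives the lower bound in Eq.~(\ref{ue}).

Next take $w=u_i+a_1\Omega$ with $a_1=\nu+s_+(4+b)$. Then $w'\ge a_1/2$ and $s_+P\le(a_1-\nu)/2$. Condition (\ref{super}) follows from $a_1[u_i+(a_1-\nu)\Omega]\ge(a_1-\nu)(u_i+a_1\Omega)$. This gives the upper bound in Eq.~(\ref{ue}).

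If $n_-\ge1$, take $w=u_i+a_2\xi$ with $a_2=G_{1/2}(0^+)=\nu+b/2$. Then $a_2\xi-\nu\Omega\ge P\xi/2$ and $a_2\ge P/2$, and these imply condition (\ref{super}).

The upper bound shows that $\rho$ stays bounded away from zero while $\xi\le\ln2$. Since $\rho_\phi$ decays exponentially, equality is reached.

Finally, compare two rates $\gamma_1>\gamma_2$ at equal $\tau>0$, that is, at equal $H$. By Eq.~(\ref{xitau}), $\xi_1-\xi_2$ has a positive derivative wherever it is non-positive. It vanishes at $\tau=0$, so it is positive afterwards. The larger rate therefore reaches equality at a larger $H$.
\end{proof}

The next lemma shows that the fluid equations forget their initial radiation content.

\begin{lemma}\label{l4}
Fix $K\ge1$. Let $\hat\xi$ be a solution of Eq.~(\ref{xitau}) with $0<\hat\xi\le\ln2$ at $H=L\gamma<H_i$. Suppose $|\hat\xi-\ln2|\le\delta$ at a point where $1/K\le u\le K$. If $L$ is large enough and $\delta$ is small enough, then at that point
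\begin{equation}
|u-u_e|\le C'\left(\delta+L^{-\theta}\right).
\end{equation}
The constants $C',\theta>0$ and the thresholds for $L$ and $\delta$ depend only on $K$ and $n_\pm$.
\end{lemma}

\begin{proof}
Let $\xi$ be the reference solution, and take $L>\max(2,K)$. Since $u_e>1/2$, we have $\xi<\ln2$ at $u=1/L$. For $\xi\ge\ln2$, Eq.~(\ref{uxi}) gives $du/d\xi\ge1/n_+$. So $\xi\le\xi_K\equiv\ln2+n_+K$ as long as $u\le K$.

Let $\Delta=|\hat\xi-\xi|$ at equal $\tau$. Using $u+b\ge P$, $\hat P\le4$ and $\nu\ge1$, we find
\begin{equation}
\frac{d\Delta}{d\tau}=-\frac{(u+b)|\hat P-P|}{P\hat P}\le-\theta_0\left(1-e^{-\Delta}\right),\qquad\theta_0=\tfrac14e^{-\xi_K}.
\end{equation}
Thus $e^\Delta-1$, which is at most $1$ at $u=1/L$, decays at least as fast as $e^{-\theta_0\tau}$. Between $u=1/L$ and $u\ge1/K$, the variable $\tau$ grows by at least $2n_-\ln(L/K)$. At the given point, therefore, $|\xi-\ln2|\le\delta+(K/L)^\theta$ with $\theta=2n_-\theta_0$.

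The proof of Lemma \ref{l3} gives $u\ge a_0\min(\xi,\ln2)$, where $a_0\le4$ and $a_0\ln2\ge\nu/2+(\ln2)/n_+$. Hence $u-\nu\Omega\ge1/(2n_+)$ in a neighborhood of $\xi=\ln2$ whose size depends only on $n_+$. In that neighborhood Eq.~(\ref{uxi}) gives $du/d\xi\le2(1+8n_+)/n_-$, and the claim follows.
\end{proof}

\subsection{Small and large decay rates}

The small parameter in both limits is $\varepsilon=\lambda/\min(m,H_i)$.

\begin{theorem}\label{th3}
Fix $n_\pm$ and $A$, and let $b,\gamma$ be given by Eq.~(\ref{bg}). As $\varepsilon\to0$, the solutions of the full equations (\ref{Fried}) and (\ref{KG}) satisfy
\begin{equation}
H_{re}=\mathcal H_b(\gamma)\,[1+o(1)],
\label{asym}
\end{equation}
uniformly in $f\in\mathcal C(n_-,n_+)$ and in all other parameters. In particular, up to terms $o(1)$,
\begin{eqnarray}
\frac{4n_-}{2n_-+7}\le&\dfrac{H_{re}}{\Gamma}&\le\frac{4n_+}{2n_++7\ln2}\qquad(\Gamma\ll m),\label{weak}\\
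\frac{2n_-}{2n_-+1}\le&\dfrac{H_{re}\Gamma}{m^2}&\le\frac{2n_+}{2n_++\ln2}\qquad\ \,(\Gamma\gg m).\label{strong}
\end{eqnarray}
If $n_-\ge1$, the lower bounds also hold with the values $2/(5\ln2)$ and $1/(2\ln2)$, respectively.
\end{theorem}

Uniformity means that $f$ may vary as the limit is taken. The theorem thus covers models whose nonlinear terms are still important at reheating.

\begin{proof}
Take any sequence of models and solutions with $\varepsilon\to0$, all with the same $b$. Note that $\lambda\le\gamma\le2\lambda$, and that eventually $\Lambda=\lambda$. Fix a large $L>C$, and let $t_0$ be the time at which $H=L\gamma$. By Theorem \ref{th2}, no equality occurs up to $t_0$, so $0<\xi(t_0)<\ln2$. For $t\ge t_0$, Eq.~(\ref{ratio}) gives $\zeta^2\le A^4(2L\varepsilon)^{2n_-}\to0$.

\textit{Step 1: the transfer rate.} Let $q=\Gamma k/\gamma$ and $t'=\gamma(t-t_0)$. We claim that $q$ is bounded, and that
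\begin{equation}
I(t')\equiv\int_0^{t'}(q-1)\,dt''\longrightarrow0
\label{I}
\end{equation}
uniformly on each fixed interval $[0,\Theta]$.

For $\Gamma<m$ we have $q=k\le2$. Equation (\ref{virial}) with $h=\Gamma$ gives $|I|\le2\varepsilon+[\zeta(t_0)+(3L+1)\varepsilon]\Theta$, which proves the claim.

For $\Gamma>m$ we have $m/\Gamma\le\varepsilon$. Eventually $\Gamma\ge2M$, and Lemma \ref{l1} applies at all times. It gives $z\le2M/\Gamma\to0$, so $Z=\Gamma z/m$ lies in $[0,2A]$. For $t\ge t_0$, Eq.~(\ref{Ric}) becomes
\begin{equation}
\dot Z=\Gamma\left[\frac\phi\mu(1+z^2)-\frac D\Gamma Z\right]=\Gamma\,[1-Z+o(1)].
\end{equation}
Therefore $|Z-1|\le2Ae^{-\Gamma(t-t_0)}+o(1)$. The claim follows because $q=Z^2/(1+z^2)$ and $\gamma/\Gamma\to0$.

\textit{Step 2: comparison with the fluid equations.} Let $X=(X_1,X_2)=(\rho_\phi,\rho_r)/\rho(t_0)$, and write Eq.~(\ref{fluid}) as $dX/dt'=Y(X)$. In both regimes $3\gamma/\Gamma\to b$. The exact equations (\ref{bal}) therefore read
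\begin{equation}
\frac{dX}{dt'}=Y(X)+(q-1)\,\tilde Y(X)+o(1),\qquad\tilde Y=X_1\left(-1-\frac{bH}{\gamma},\,1\right).
\end{equation}
On the triangle $X_1,X_2\ge0$, $X_1+X_2\le1$, we have $H\le L\gamma$ and $\rho\,dH/d\rho\le H/(2n_-)$. So $Y$ and $\tilde Y$ are bounded and Lipschitz there, with constants depending only on $L$ and $n_-$. In particular $dX/dt'$ is bounded.

Integration by parts and Eq.~(\ref{I}) give $\int(q-1)\tilde Y\,dt'=I\tilde Y-\int I\,d\tilde Y\to0$. Let $\hat X$ be the fluid solution with $\hat X(0)=X(0)$. Gronwall's inequality then gives $X-\hat X\to0$ uniformly on $[0,\Theta]$.

\textit{Step 3: choice of $\Theta$.} As long as $\hat H\ge c\lambda/2$, we have $\hat X_1+\hat X_2\ge(c/4L)^{2n_+}$, whereas $\hat X_1\le e^{-t'}$. After a bounded time radiation holds at least half of the energy, and from then on $d\ln\hat\rho/dt'\le-2\hat H/\gamma\le-c/2$. So $\hat H<c\lambda/2$ at some time $\Theta$ depending only on $L$, $c$ and $n_+$. By Step 2 and Eq.~(\ref{ratio}), eventually $H<c\lambda$ at $t'=\Theta$. Theorem \ref{th2} then places all equality times in $[0,\Theta]$.

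\textit{Step 4: conclusion.} At an equality time, $X_1=X_2$ is bounded away from zero, because $H_{re}>c\lambda$. At that time, therefore, $\hat\xi=\ln2+o(1)$ and $\hat u=(\gamma/H_{re})[1+o(1)]$. By Theorem \ref{th2}, $\hat u\in[1/K,K]$ with $K$ independent of $L$. Lemma \ref{l4} gives
\begin{equation}
\limsup\left|\gamma/H_{re}-u_e\right|\le C'L^{-\theta}.
\end{equation}
Since $L$ is arbitrarily large and $u_e>1/2$, Eq.~(\ref{asym}) follows. The explicit bounds are those of Lemma \ref{l3} with $u_i\le2\varepsilon\to0$.
\end{proof}

\subsection{The reheating temperature}

Table \ref{tab} evaluates Theorem \ref{th3} for several models. Its last row, applied to $\phi_i<\mu$ where $M=m$, shows that the coefficient of $M^2/\Gamma$ in Theorem \ref{th1} cannot be lowered. The first and third rows do not overlap. A nonlinear $f$ thus changes the ratio $H_{re}/\Gamma$ itself, an effect that is lost if one sets $H=\Gamma$.

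\begin{table}[h]
\caption{Intervals containing the limiting coefficients as $\varepsilon\to0$, rounded outwards. In the last row, $N\to\infty$ is taken after $\varepsilon\to0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$f(Q)$ & $(n_-,n_+)$ & $H_{re}/\Gamma$ for $\Gamma\ll m$ & $H_{re}\Gamma/m^2$ for $\Gamma\gg m$\\ \hline
$\alpha Q$, $\alpha<0$ & $(1,1)$ & $[0.577,\,0.584]$ & $[0.721,\,0.743]$\\
$-Q-\beta Q^2$, $\beta\ge0$ & $(1,2)$ & $[0.577,\,0.904]$ & $[0.721,\,0.853]$\\
$-\beta Q^2$, $\beta>0$ & $(2,2)$ & $[0.727,\,0.904]$ & $[0.800,\,0.853]$\\
$-\beta Q^N$, $N\to\infty$ & $(N,N)$ & $2$ & $1$
\end{tabular}
\end{ruledtabular}
\end{table}

The linear model at large $\Gamma$ can be checked against Berera's solution \cite{Berera}. Its growing mode has scale factor $a\propto\sqrt{K_0(v)}$, where $v=(4/\gamma)\sqrt{\kappa\rho_\phi/3}$ and $K_0$, $K_1$ are modified Bessel functions. Equality requires $K_1(v)=\sqrt2K_0(v)$, that is, $v\approx1.04$. This gives $H_{re}\Gamma/m^2=v/\sqrt2\approx0.74$, in agreement with the table.

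For $f=\alpha Q$, Eqs.~(\ref{Tsd}) and (\ref{Tre}) give $T_{re}/T_{sd}=2^{-1/4}\sqrt{H_{re}/\Gamma}$. Our results become
\begin{eqnarray}
0.638<T_{re}/T_{sd}<0.643&\qquad&\text{for sufficiently small }\Gamma,\\
T_{re}/T_{sd}<2^{-1/4}M/\Gamma&\qquad&\text{for all }\Gamma,\\
T_{re}<\left(\frac{20|\alpha|}{\pi^2g_*}\right)^{1/4}\sqrt{MM_p}&\qquad&\text{for all }\Gamma .
\end{eqnarray}
For example, with $M=10^{13}$ GeV and $\Gamma=10^{21}$ GeV, Eq.~(\ref{Tsd}) overestimates the temperature by a factor greater than $10^8$.

For $f=-Q-\beta Q^2$, Eq.~(\ref{Tre}) reads
\begin{equation}
T_{re}=\left[\frac{45H_{re}^2\left(1+18\beta H_{re}^2\right)}{\pi^2g_*\kappa}\right]^{1/4},
\end{equation}
where $H_{re}$ obeys Eq.~(\ref{law}) and the second row of Table \ref{tab}, uniformly in $\beta$. For $f=-\beta Q^N$, the temperature scales as $\Gamma^{N/2}$ at small $\Gamma$ and as $\Gamma^{-N/2}$ at large $\Gamma$.

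\section{Conclusion}
\label{sec5}

The usual estimate $H\simeq\Gamma$ assumes that the inflaton gives up its energy at the rate $\Gamma$. We have replaced it by bounds derived from the field equations, for the full tree level Higgs potential and general $f(Q)$. The Hubble rate at reheating is comparable to $\min(H_i,\Gamma,m^2/\Gamma)$, and it obeys the bound (\ref{ceiling}) for every admissible $f$. The temperature rises with the decay rate at weak damping and falls at strong damping, because strong friction slows the approach to the minimum. This resembles the Kramers turnover of reaction rates \cite{Kramers}, and no admissible $f$ removes it. At both ends of the range, the leading behavior is fixed by the first-order equation (\ref{uxi}).

Our results concern homogeneous solutions with constant $\Gamma$. They do not include preheating \cite{KLS} or a finite thermalization time. They also leave untouched the ghost and strong-coupling problems of perturbations in nonlinear $f(Q)$ gravity \cite{Gomes,BJK}. For $\Gamma\sim m$ we have determined $H_{re}$ only up to constant factors, and we have not given a rate of convergence in Theorem \ref{th3}. Since gravity enters the proofs only through $\rho=U(H)$, all three theorems also hold for $f(T)$, braneworld and other cosmologies whose Friedmann equation meets the same hypotheses.

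\end{document}
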